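\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Luzin's problem on convergence to $+\infty$\\
for compactly supported wavelets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
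\footnotetext{2020 \emph{Mathematics Subject Classification}: Primary 42C40;
Secondary 40A30, 42B25.\endgraf
\emph{Keywords}: wavelet series, Luzin's problem, local convergence,
Daubechies wavelet, Marcinkiewicz integral, Zak transform.}}

\begin{abstract}
Let $\psi$ be a real, bounded, compactly supported wavelet which comes from a
multiresolution analysis and is orthonormal or semi-orthogonal. Luzin's problem
for $\psi$ asks whether a series $\sum a_{j,k}\psi(2^jx-k)$ can converge to
$+\infty$ on a set of positive measure. We solve it for every such $\psi$, both
for the natural partial sums and for the sums over complete levels. In each case
a sign condition on $\psi$ separates two opposite behaviours: either every series
converges almost everywhere on the set where its partial sums are bounded below,
or the partial sums of some series tend to $+\infty$ almost everywhere. For the
Daubechies wavelet of any order $N\ge2$, the natural partial sums behave in the
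first way and the sums over complete levels in the second. For its mirror image,
when $N=2$, $N=3$ or $N$ is large, there is a series which converges to $+\infty$
almost everywhere in the natural order.
\end{abstract}

\section{Introduction}\label{s1}

The question whether a trigonometric series can converge to $+\infty$ on a set of
positive measure was raised by Luzin \cite{lu} in 1915. Menshov \cite{me} showed
that every finite measurable function is the almost everywhere sum of a
trigonometric series. The case of infinite values remained open until 1988, when
Konyagin \cite{ko} answered Luzin's question in the negative.

The same question has been studied for the other classical systems. The answer is
negative for the Haar and Walsh systems, by a theorem of Talalyan and Arutyunyan
\cite{ta}; Gundy \cite{gu} gave a martingale approach. Much later, Gevorkyan
\cite{ge} obtained a negative answer for the Franklin system, even for the partial
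sums of order $2^j$, and Gevorkyan, Keryan and Poghosyan \cite{gkp} treated
orthonormal spline systems of higher order. Orthogonality alone does not explain
these theorems. Ovsepyan and Talalyan \cite{ot} and Ovsepyan \cite{ov} constructed
special uniformly bounded orthonormal systems for which the answer is positive.

For general wavelets, the known local results require \emph{two-sided} bounds.
Gundy and Kazarian \cite{gk} proved that a spline wavelet series converges at
almost every point where its sums over complete levels are bounded. Dobri\'c,
Gundy and Hitczenko \cite{dgh} extended this to all multiresolution analyses with
a continuous compactly supported scaling function. These theorems say nothing about
convergence to $+\infty$. In the Haar and spline cases, a one-sided bound can be
tested against the nonnegative B-splines which span the multiresolution spaces. A
general scaling function changes sign, and we know of no earlier answer to Luzin's
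question even for the Daubechies wavelet with four filter coefficients.

This paper gives the answer for all bounded compactly supported wavelets in the
following class. Both answers occur, and a wavelet and its mirror image may have
different answers.

\medskip
\noindent\textbf{Assumption (A).} \emph{The functions $\varphi$ and $\psi$ are
real, bounded and compactly supported, $\int\varphi=1$, and
$\supp\psi\subset[0,L]$ with $L\in\N$. Moreover:}
\begin{enumerate}
\item[(A1)] \emph{the translates $\varphi(\cdot-k)$, $k\in\Z$, form a Riesz basis
of the space $V_0$ of a multiresolution analysis $\{V_j\}_{j\in\Z}$ of $L^2(\R)$;}
\item[(A2)] \emph{$\varphi$ and $\psi$ are finite linear combinations of the
functions $\varphi(2\cdot-k)$, and $\psi\perp V_0$;}
\item[(A3)] \emph{if $a=\{a_k\}_{k\in\Z}$ is any real sequence and
$D_a(x):=\sum_ka_k\psi(x-k)$ vanishes almost everywhere, then $a=0$.}
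\end{enumerate}

Condition (A3) is automatic when the translates of $\psi$ are orthonormal. We
consider series
\begin{equation}\label{1.1}
\sum_{j=0}^\infty\sum_{k\in\Z}a_{j,k}\psi(2^jx-k)
\end{equation}
with arbitrary real coefficients. Each inner sum is locally finite. The terms
$\varphi(x-k)$ of the coarsest level are omitted, since they add only a locally
bounded function.

\begin{definition}\label{d1.1}
The \emph{dyadic partial sums} and the \emph{natural partial sums} of \eqref{1.1}
are, respectively,
$$f_j(x):=\sum_{i=0}^{j-1}\sum_{l\in\Z}a_{i,l}\psi(2^ix-l),\qquad
f_{j,k}(x):=f_j(x)+\sum_{l\le k}a_{j,l}\psi(2^jx-l).$$
The series \emph{converges} at $x$ to $S\in[-\infty,\infty]$ if both
$\inf_kf_{j,k}(x)$ and $\sup_kf_{j,k}(x)$ tend to $S$ as $j\to\infty$.
\end{definition}

Thus the levels are taken one after another, each from left to right, as for the
Haar and Franklin systems.

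\begin{definition}\label{d1.2}
For $t\in[0,1)$, let $\psi_-(t)$ be the first and $\psi_+(t)$ the last nonzero
entry of the list
$$\psi(t),\ \psi(t+1),\ \ldots,\ \psi(t+L-1).$$
If all entries vanish, let $\psi_\pm(t):=0$. For $A\in(0,\infty)$ and $x\in\R$, let
$$Z_A(x):=\sum_{k\in\Z}A^k\psi(x-k).$$
A function \emph{changes sign} if it is positive on a set of positive measure and
negative on a set of positive measure.
\end{definition}

If $\psi\ne0$ almost everywhere on $[0,L]$, then $\psi_-$ and $\psi_+$ are just the
restrictions of $\psi$ to the first and the last unit interval of its support. The
function $Z_A$ is the Zak transform of $\psi$ at an imaginary frequency. Our main
results are the following three theorems.

\begin{theorem}\label{t1.1}
Let $\varphi$ and $\psi$ satisfy Assumption (A).
\begin{enumerate}
\item[\rm(i)] If $\psi_+$ changes sign, then every series \eqref{1.1} converges to
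a finite sum at almost every point where its natural partial sums are bounded
below. In particular, it cannot converge to $+\infty$ on a set of positive measure.
\item[\rm(ii)] If $\psi_+$ does not change sign, then some series \eqref{1.1}
converges to $+\infty$ almost everywhere on $\R$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t1.2}
Let $\varphi$ and $\psi$ satisfy Assumption (A).
\begin{enumerate}
\item[\rm(i)] If $\psi_+$, $\psi_-$ and all the functions $Z_A$, $A\in(0,\infty)$,
change sign, then every series \eqref{1.1} converges to a finite sum at almost every
point where its dyadic partial sums are bounded below.
\item[\rm(ii)] If one of these functions does not change sign, then the dyadic
partial sums of some series \eqref{1.1} tend to $+\infty$ almost everywhere on $\R$.
\end{enumerate}
\end{theorem}

Let $\psi_N$ be the standard (extremal phase) Daubechies wavelet with $N$ vanishing
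moments and support $[0,2N-1]$; see Subsection \ref{s2.2}. Its mirror image
$\psi_N^*(x):=\psi_N(2N-1-x)$ is also an orthonormal wavelet.

\begin{theorem}\label{t1.3}
Let $N\ge2$.
\begin{enumerate}
\item[\rm(i)] Every series in $\psi_N$ converges to a finite sum at almost every
point where its natural partial sums are bounded below.
\item[\rm(ii)] There is a series in $\psi_N$ whose dyadic partial sums tend to
$+\infty$ almost everywhere.
\item[\rm(iii)] If $N\in\{2,3\}$ or $N$ is sufficiently large, then there is a
series in $\psi_N^*$ which converges to $+\infty$ almost everywhere.
\end{enumerate}
\end{theorem}

Part (i) is the analogue of Konyagin's theorem for Daubechies wavelets. Part (ii)
shows that the analogue of Gevorkyan's theorem on partial sums of order $2^j$ is
false for all of them. Part (iii) gives orthonormal wavelet bases of arbitrarily high
smoothness for which Luzin's question has a positive answer in the natural order.

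\begin{remark}\label{r1.1}
(i) Parts (i) may also be applied to the negative of a series. Hence, under their
hypotheses, at almost every point either the series converges to a finite sum or
the partial sums in question have lower limit $-\infty$ and upper limit $+\infty$.

(ii) Parts (i) are local statements, and the series constructed for parts (ii) are
$1$-periodic. So the theorems also hold for the periodized systems on $[0,1]$.

(iii) The hypothesis of Theorem \ref{t1.2}(i) holds for the Haar wavelet and the
B-spline wavelets of Chui and Wang \cite{cw}. Indeed, $Z_A$ is orthogonal to all the
B-splines $\varphi(\cdot-k)$, and each end interval of $\supp\psi$ is the
intersection of $\supp\psi$ with the support of one of them. This agrees with
\cite{ta,ge,gkp}.

(iv) For the finitely many orders $N\ge4$ left out of Theorem \ref{t1.3}(iii),
Theorem \ref{t1.1} reduces the question for $\psi_N^*$ to the sign of $\psi_N$ on
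$[0,1]$. We have not determined that sign.
\end{remark}

The proofs of Theorems \ref{t1.1}(i) and \ref{t1.2}(i) follow the chain
$$\text{lower bound on a set}\ \Longrightarrow\
\text{two-sided bound on a sawtooth region}\ \Longrightarrow\ \text{convergence}.$$
The model is the local theory of harmonic functions; see \cite[Chapter VII]{st} and,
for one-sided bounds, Carleson \cite{ca}. The first implication is the main point,
since neither a Green function nor a nonnegative scaling function is available. We
test the partial sums against cut-off functions which are built from Marcinkiewicz
integrals and decrease from each level to the next. The sign condition bounds the
coefficients of a level by the preceding partial sum (Lemma \ref{l3.1}), and then the
decrease of the cut-off absorbs the error caused by that level (Lemma \ref{l3.2}).
The second implication (Lemma \ref{l3.3}) is a local theorem of the kind proved in
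\cite{gk,dgh}; we include a short proof because we do not assume continuity.

Section \ref{s2} collects what we need about multiresolution analyses and Daubechies
filters. Theorems \ref{t1.1} and \ref{t1.2} are proved in Section \ref{s3}, and
Theorem \ref{t1.3} in Section \ref{s4}.

We write $\cD_j$ for the family of dyadic intervals $[2^{-j}k,2^{-j}(k+1))$,
$k\in\Z$, and $c_I$ for the centre of an interval $I$. Lebesgue measure is denoted by
$|\cdot|$, and $t_+:=\max\{t,0\}$. The letters $C$ and $c$ stand for positive
constants whose values may change. In Section \ref{s3} they depend only on $\varphi$
and $\psi$.

\section{Preliminaries}\label{s2}

\subsection{Multiresolution analyses}\label{s2.1}

Let Assumption (A) hold. We use three standard facts.

First, $\sum_k\varphi(x-k)=1$ almost everywhere. Hence $\int\psi=0$ by (A2).

Second, if $P_j$ is the orthogonal projection onto $V_j$, then $P_jg\to g$ almost
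everywhere for every $g\in L^2(\R)$. This is proved in \cite{kkr} whenever the
orthonormal scaling function has an integrable radially decreasing majorant. In our
case that function is bounded and decays exponentially.

Third, for finitely supported sequences,
\begin{equation}\label{2.1}
\sum_ka_k^2\le C\|D_a\|_2^2,
\end{equation}
because the Gram symbol $\int_0^1|\sum_ke^{ik\xi}\psi(x-k)|^2\,dx$ is continuous in
$\xi$ and, by (A3), never vanishes.

Let $\cV_j$ be the space of all sums $\sum_kc_k\varphi(2^jx-k)$, with no restriction
on the real coefficients $c_k$. These spaces increase with $j$, they contain the
constants, and $f_j\in\cV_j$.

\begin{lemma}\label{l2.1}
There is $c_0\in(0,1)$ with the following property. Let $u\in\cV_j$, $I\in\cD_j$ and
$|\{x\in I:u(x)<0\}|\le c_0|I|$. If $\tau\ge0$ and $\tau/2\le w\le2\tau$ on $I$, then
$$\int_Iwu\ge c_0\tau\|u\|_{L^\infty(I)}|I|.$$
\end{lemma}

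\begin{proof}
We may take $I=[0,1)$ and $\|u\|_{L^\infty(I)}=1$. The restrictions of $\cV_0$ to $I$
form a finite-dimensional space, so $\int_I|u|\ge10c_0$ for a suitable $c_0$. The
negative part of $u$ has integral at most $c_0$, and hence the positive part has
integral at least $9c_0$. Thus $\int_Iwu\ge(9/2-2)c_0\tau$.
\end{proof}

\subsection{Daubechies wavelets}\label{s2.2}

We recall the construction from \cite[Chapter 6]{da}. Let $N\ge2$, $\kappa:=N-1$,
$L:=2N-1$ and
$$P(y)=P_N(y):=\sum_{k=0}^{N-1}\binom{N-1+k}{k}y^k.$$
Then
\begin{equation}\label{2.2}
(1-y)^NP(y)+y^NP(1-y)=1.
\end{equation}
Let $Q$ be the real polynomial of degree $\kappa$, without zeros in the closed unit
disc, such that $Q(1)=1$ and $|Q(e^{i\theta})|^2=P(\sin^2(\theta/2))$. Put
$$m(z):=\Big(\frac{1+z}2\Big)^NQ(z)=:\frac12\sum_{k=0}^Lp_kz^k .$$
Then $p_0>0$, $p_L\ne0$ and $\sum_kp_kp_{k+2l}=2\delta_{l,0}$. The scaling function
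$\varphi$ is continuous, has support $[0,L]$ and orthonormal translates, and
$$\varphi(x)=\sum_{k=0}^Lp_k\varphi(2x-k),\qquad
\psi(x)=\psi_N(x):=\sum_{k=0}^L(-1)^kp_{L-k}\varphi(2x-k).$$
Both $(\varphi,\psi)$ and its mirror image satisfy Assumption (A). For
$\operatorname{Re}w>0$,
\begin{equation}\label{2.3}
\cL(w):=\int\varphi(x)e^{-wx}\,dx=\prod_{j\ge1}m(e^{-w/2^j})
=\Big(\frac{1-e^{-w}}w\Big)^N\Pi(w),
\end{equation}
where $\Pi(w):=\prod_{j\ge1}Q(e^{-w/2^j})$.

Only the terms $k=0,1$ of the two-scale relations contribute on $[0,1]$, and only the
terms $k=L-1,L$ on $[L-1,L]$. Since $p_0p_{L-1}+p_1p_L=0$, it follows that
\begin{equation}\label{2.4}
\psi=\frac{p_L}{p_0}\,\varphi\ \text{ on }[0,1],\qquad
\psi=-\frac{p_0}{p_L}\,\varphi\ \text{ on }[L-1,L].
\end{equation}
In the same way,
\begin{equation}\label{2.5}
\varphi(x/2)=p_0\varphi(x),\qquad \varphi(L-x/2)=p_L\varphi(L-x)\qquad(0\le x\le1).
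\end{equation}

Part (ii) of the next lemma is the familiar estimate from the regularity theory of
these wavelets; see \cite{cc} and \cite[Section 7.1]{da}.

\begin{lemma}\label{l2.2}
Let $0\le r<1$ and $\theta\in\R$.
\begin{enumerate}
\item[\rm(i)] $Q(r)\ge1$ and
$|Q(re^{i\theta})|\le Q(r)\exp\big(\kappa r\sin^2(\theta/2)\big)$.
\item[\rm(ii)] $\prod_{i=0}^{J-1}|Q(z^{2^i})|\le(2\cdot3^{(J-1)/2})^\kappa$ for
$|z|\le1$ and $J\ge1$.
\item[\rm(iii)] $|m(re^{i\theta})|\le m(r)\exp\big(-cNr(1-r^2)(1-\cos\theta)\big)$,
with an absolute constant $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be even and integrable on $(-\pi,\pi)$, and continuous and nonincreasing on
$[0,\pi)$. Its Poisson integral $V$ satisfies
\begin{equation}\label{2.6}
V(r)-V(re^{i\theta})\ge\frac{r(1-r^2)(1-\cos\theta)}{8\pi}
\int_0^\pi\sin\tau\,d(-v)(\tau)\ge0 .
\end{equation}
By superposition, it is enough to check this for the indicator of $[-\tau,\tau]$.
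In that case, for $0\le\theta\le\pi$,
$$\partial_\theta V(re^{i\theta})
=-\frac{1-r^2}{2\pi}\,
\frac{4r\sin\theta\sin\tau}{|1-re^{i(\theta+\tau)}|^2|1-re^{i(\theta-\tau)}|^2}
\le-\frac{r(1-r^2)}{8\pi}\sin\theta\sin\tau,$$
and we integrate in $\theta$.

The coefficients $b_k$ of $P$ satisfy $(k+1)b_{k+1}=(N+k)b_k$ for $k\le N-2$. Hence,
on $[0,1]$,
\begin{equation}\label{2.7}
P'\le2\kappa P,\qquad (1-y)P'\le NP.
\end{equation}
Also $P(1/2)=2^\kappa$ by \eqref{2.2}, $P$ increases and $P(y)/y^\kappa$ decreases.
Therefore
\begin{equation}\label{2.8}
1\le P(y)\le q(y)^\kappa\ \text{ on }[0,1],\qquad\text{where }q(y):=\max\{2,4y\}.
\end{equation}

(i) The function $\log|Q|$ is harmonic in the disc and has nonnegative boundary
values, and $Q>0$ on $[0,1]$. So $Q(r)\ge1$. The harmonic function
$\log|Q(z)|-\kappa(1-\operatorname{Re}z)/2$ has boundary values
$\frac12\log P(y)-\kappa y$, where $y=\sin^2(\theta/2)$. They are nonincreasing in $y$
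by \eqref{2.7}, and \eqref{2.6} gives the second inequality.

(ii) By the maximum principle we may take $|z|=1$. Squaring $z$ replaces $y$ by
$4y(1-y)$. If $y\le3/4$, then $q(y)\le3$. If $y>3/4$, then
$$q(y)q(4y(1-y))=\max\{8y,\,64y^2(1-y)\}\le9.$$
Group the factors accordingly, starting from $i=0$. At most the last one is left over,
and for it $q\le4$. By \eqref{2.8}, the square of the product is at most
$(4\cdot3^{J-1})^\kappa$.

(iii) The function $\log|m|$ is the Poisson integral of
$v(\theta)=\frac12\log[(1-y)^NP(y)]$, which is nonincreasing on $[0,\pi)$ by
\eqref{2.7}. We have $e^{2v(\pi/2)}=1/2$, while \eqref{2.8} gives
$e^{2v(3\pi/4)}\le2^{-\kappa-2}$. Thus $v(\pi/2)-v(3\pi/4)\ge\frac N2\log2$, and
\eqref{2.6} applies.
\end{proof}

\section{Proofs of Theorems \ref{t1.1} and \ref{t1.2}}\label{s3}

Assumption (A) is in force in this section. We treat the two convergence statements
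together, by distinguishing two cases.

\smallskip
\emph{Case (N).} The function $\psi_+$ changes sign. Here ``partial sums'' means
natural partial sums, and we put $U_a(x):=\inf_k\sum_{l\le k}a_l\psi(x-l)$.

\smallskip
\emph{Case (D).} The functions $\psi_+$, $\psi_-$ and all $Z_A$ change sign. Here
``partial sums'' means dyadic partial sums, and we put $U_a:=D_a$.

\begin{proposition}\label{p3.1}
In either case, every series \eqref{1.1} converges to a finite sum at almost every
point where its partial sums are bounded below.
\end{proposition}

The proof rests on Lemmas \ref{l3.1}, \ref{l3.2} and \ref{l3.3}. The first of them is
the only place where the sign conditions are used.

\begin{lemma}\label{l3.1}
In either case there are an integer $R\ge L$ and constants $\eta,C_0>0$ such that,
for every real sequence $a$ and every $M\ge0$,
$$|\{x\in[-R,R]:U_a(x)<-M\}|\le\eta\quad\Longrightarrow\quad|a_0|\le C_0M.$$
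\end{lemma}

\begin{proof}
Since $\psi_+$ changes sign, there are $\eta_1,c>0$ and sets $B^+,B^-\subset[0,L)$,
each of measure greater than $\eta_1$, such that
\begin{equation}\label{3.1}
\pm\psi(x)\ge c\quad\text{and}\quad\psi(x+l)=0\ \text{ for all }l\ge1
\qquad(x\in B^\pm).
\end{equation}

In Case (N), we have $U_a(x)\le\sum_{l\le0}a_l\psi(x-l)=a_0\psi(x)$ on $B^\pm$. So
$U_a\le-c|a_0|$ on one of these sets, and the lemma holds with $R=L$, $\eta=\eta_1$
and $C_0=1/c$.

Consider Case (D). Suppose that $|\{x\in[k,k+L]:D_a(x)<-M\}|\le\eta_1$. Evaluating
$D_a$ on $k+B^\pm$ and using \eqref{3.1}, we obtain
$$|a_k|\le C\Big(M+\max_{k<l<k+L}|a_l|\Big),$$
where an empty maximum is $0$. After decreasing $\eta_1$, the same argument with
$\psi_-$ gives this bound with the maximum taken over $k-L<l<k$. Put
$\nu_k(a):=\max_{k\le l<k+L}|a_l|$. We conclude that, for some $C_1\ge1$,
\begin{equation}\label{3.2}
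\nu_{k\pm1}(a)\le C_1(M+\nu_k(a))\quad\text{if}\quad
|\{x\in[k-1,k+2L]:D_a(x)<-M\}|\le\eta_1 .
\end{equation}

Assume that the lemma fails. For each large $n$ there are then $a^{(n)}$ and
$M_n\ge0$ with
$$|\{x\in[-n,n]:D_{a^{(n)}}(x)<-M_n\}|\le1/n,\qquad|a^{(n)}_0|>nM_n.$$
Normalize so that $\nu_0(a^{(n)})=1$; then $M_n\to0$. By \eqref{3.2}, each coordinate
of $a^{(n)}$ stays bounded as $n\to\infty$. A subsequence converges coordinatewise,
and its limit is a nonzero element of the closed convex cone
$$\cC:=\{a\in\R^\Z:D_a\ge0\text{ almost everywhere}\}.$$

We now find an eigenvector of the shift in $\cC$, by the fixed point argument of
Kre\u\i n--Rutman theory. For $a\in\cC$, \eqref{3.2} with $M=0$ gives
$\nu_k(a)\le C_1^{|k|}\nu_0(a)$. Hence the sets $\{a\in\cC:\nu_0(a)\le t\}$ are compact
in the product topology, and
$$\ell(a):=\int_\R D_a(x)(2C_1)^{-|x|}\,dx$$
is continuous on each of them. By (A3), $\ell>0$ on $\cC\setminus\{0\}$. By compactness,
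$\ell$ is comparable to $\nu_0$ on $\cC$. Thus $\cC_1:=\{a\in\cC:\ell(a)=1\}$ is
nonempty, convex and compact. The shift $(Ta)_k:=a_{k+1}$ preserves
$\cC\setminus\{0\}$, so $a\mapsto Ta/\ell(Ta)$ maps $\cC_1$ continuously into itself.
By the Schauder--Tychonoff theorem it has a fixed point. This fixed point has the form
$a_k=a_0A^k$ with $A>0$ and $a_0\ne0$. Then $a_0Z_A\ge0$ almost everywhere, which is
excluded in Case (D).
\end{proof}

In the next two lemmas, $a_j:=\{a_{j,k}\}_{k\in\Z}$ are real sequences and
\begin{equation}\label{3.3}
u_0\in\cV_0,\qquad u_{j+1}(x):=u_j(x)+D_{a_j}(2^jx)\quad(j\ge0).
\end{equation}
Note that $u_j\in\cV_j$.

\begin{lemma}\label{l3.2}
In either case there are $n\in\N$ and $\varepsilon_1>0$, depending only on $\varphi$
and $\psi$, with the following property. Let $J:=[0,2^n)$, and let $E\subset J$ be
measurable with $|J\setminus E|\le\varepsilon_1|J|$. Suppose that
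\begin{equation}\label{3.4}
u_j(x)\ge0\quad\text{and}\quad u_j(x)+U_{a_j}(2^jx)\ge0\qquad(x\in E,\ j\ge0).
\end{equation}
Then there are a compact set $F\subset E$ of positive measure and $B<\infty$ such that,
for all $j\ge0$,
\begin{equation}\label{3.5}
\begin{aligned}
|u_j(y)|&\le B&&\text{for almost every $y$ with }\dist(y,F)\le L2^{-j},\\
|a_{j,k}|&\le B&&\text{whenever }\dist(2^{-j}k,F)\le2L2^{-j}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $c_0$, $R$, $\eta$ and $C_0$ be as in Lemmas \ref{l2.1} and \ref{l3.1}, and put
$\vartheta:=\min\{c_0,\eta/(2R)\}$. For $j\ge0$ and $I\in\cD_j$, let
$H_I:=\|u_j\|_{L^\infty(I)}$. Call $I$ \emph{good} if $|I\setminus E|\le\vartheta|I|$,
and \emph{bad} otherwise. Good intervals lie in $J$, and Lemma \ref{l2.1} applies to
$u_j$ on every good $I\in\cD_j$.

The window $W_{j,k}:=[2^{-j}(k-R),2^{-j}(k+R))$ consists of $2R$ intervals of $\cD_j$,
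and $\psi(2^j\cdot-k)$ vanishes almost everywhere outside it. If all these intervals
are good, then \eqref{3.4} and Lemma \ref{l3.1}, after a translation and a dilation,
give
\begin{equation}\label{3.6}
|a_{j,k}|\le C_0\max\{H_I:I\in\cD_j,\ I\subset W_{j,k}\}.
\end{equation}

\emph{Step 1: the cut-off functions.} Fix $K\ge1$ so large that $\varepsilon:=64R/K$
satisfies
\begin{equation}\label{3.7}
\varepsilon\le1/4,\qquad 2RC_0\|\psi\|_1\,\varepsilon\le c_0 .
\end{equation}
For a dyadic interval $G$, let
$$b_G(x):=4\Big(1+\frac{\dist(x,G)}{K|G|}\Big)^{-2}.$$
Let $\lambda>0$; it will be chosen in Step 3. We define families $\cG_j\subset\cD_j$ by
induction. Let $\cG_0$ consist of the bad intervals of $\cD_0$. Given
$\cG_0,\ldots,\cG_j$, put
$$\sigma_j:=\sum_{i=0}^j2^{i-j}\sum_{G\in\cG_i}b_G,\qquad
\rho_j:=\sigma_0+\cdots+\sigma_j,\qquad w_j:=(1-\rho_j)_+ .$$
These functions are finite everywhere. Call $I\in\cD_j$ a \emph{stopping interval} if
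$H_I>\lambda$ and $w_j(c_I)\ge1/2$. Let $\cG_{j+1}$ consist of
\begin{enumerate}
\item[(a)] the bad intervals of $\cD_{j+1}$ whose dyadic ancestors of length at most
$1$ are all good;
\item[(b)] the left halves of the stopping intervals of $\cD_j$.
\end{enumerate}
We have
$$\rho_j=\sum_{i=0}^j(2-2^{i-j})\sum_{G\in\cG_i}b_G,$$
with all the factors $2-2^{i-j}$ in $[1,2]$. A bad interval of $\cD_j$ lies in a member
of some $\cG_i$ with $i\le j$. Hence, for $I\in\cD_j$,
\begin{equation}\label{3.8}
\rho_j(c_I)\ge4\ \text{ if $I$ is bad},\qquad
\rho_{j+1}(c_I)\ge4\ \text{ if $I$ is a stopping interval}.
\end{equation}

The function $\log b_G$ is Lipschitz with constant $2/(K|G|)$. If $G\in\cG_i$,
$i\le j+1$ and $|x-y|\le4R2^{-j}$, then the inequality $e^t-1\le2t$, $0\le t\le1$, gives
$$|b_G(x)-b_G(y)|\le\frac{32R}K\,2^{i-j-1}b_G(x).$$
Summing over $G$, we get
\begin{equation}\label{3.9}
|\rho_{j+1}(x)-\rho_{j+1}(y)|\le\varepsilon\sigma_{j+1}(x)\le\varepsilon\rho_{j+1}(x)
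\qquad(|x-y|\le4R2^{-j}).
\end{equation}

\emph{Step 2: the tested mass decreases.} Define
$$\omega_j:=\sum_{I\in\cD_j}w_j(c_I)\mathbf 1_I,\qquad\cM_j:=\int\omega_ju_j .$$
By \eqref{3.8}, $\omega_j$ vanishes on bad intervals of $\cD_j$. So it is supported in
$J$, and $\cM_j\ge0$ by Lemma \ref{l2.1}. We claim that
\begin{equation}\label{3.10}
\cM_j-\cM_{j+1}\ge\frac{c_0\lambda}2\sum_{I\in\cD_j\text{ stopping}}|I| .
\end{equation}
To prove this, write
\begin{equation}\label{3.11}
\cM_j-\cM_{j+1}=\sum_{I\in\cD_j}\int_I(\omega_j-\omega_{j+1})u_j
-\sum_ka_{j,k}\int\omega_{j+1}(x)\psi(2^jx-k)\,dx .
\end{equation}
Call $I\in\cD_j$ \emph{active} if $\rho_{j+1}(y)<1$ for some $y$ with
$|y-c_I|\le2R2^{-j}$. Put $\tau_I:=\sigma_{j+1}(c_I)$.

Let $I$ be active. By \eqref{3.9},
$$\rho_{j+1}(c_I)<1+\varepsilon\tau_I\le1+\varepsilon\rho_{j+1}(c_I).$$
In particular $\rho_{j+1}(c_I)<2$, so by \eqref{3.8} the interval $I$ is good and is not
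a stopping interval. Since $\rho_j(c_I)=\rho_{j+1}(c_I)-\tau_I$, the same inequality
shows that
$$(1-\varepsilon)\tau_I\le w_j(c_I)-w_{j+1}(c_I)\le\tau_I.$$
By \eqref{3.9}, $|\omega_{j+1}-w_{j+1}(c_I)|\le\varepsilon\tau_I$ on $I$. Therefore
$\tau_I/2\le\omega_j-\omega_{j+1}\le2\tau_I$ on $I$, and Lemma \ref{l2.1} gives
\begin{equation}\label{3.12}
\int_I(\omega_j-\omega_{j+1})u_j\ge c_0\tau_IH_I|I|\qquad(I\text{ active}).
\end{equation}

If $I$ is not active, then $\omega_{j+1}=0$ on $I$. Also, either $w_j(c_I)=0$ or $I$ is
good. Hence
\begin{equation}\label{3.13}
\int_I(\omega_j-\omega_{j+1})u_j\ge c_0w_j(c_I)H_I|I|\ge0\qquad(I\text{ not active}).
\end{equation}
For a stopping interval this is at least $c_0\lambda|I|/2$.

Finally, consider a nonzero term of the last sum in \eqref{3.11}. Then $W_{j,k}$
contains a point where $\rho_{j+1}<1$. So every $I\in\cD_j$ inside $W_{j,k}$ is active,
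hence good, and \eqref{3.6} holds. Let $I$ attain the maximum in \eqref{3.6}. Since
$\int\psi=0$, we may subtract the constant $w_{j+1}(c_I)$ from $\omega_{j+1}$. Then
\eqref{3.9} gives
$$\Big|a_{j,k}\int\omega_{j+1}(x)\psi(2^jx-k)\,dx\Big|
\le C_0\|\psi\|_1\,\varepsilon\,\tau_IH_I|I| .$$
Each $I$ lies in $2R$ windows. By \eqref{3.7}, the last sum in \eqref{3.11} is at most
$c_0\sum_{I\text{ active}}\tau_IH_I|I|$ in absolute value. It is absorbed by
\eqref{3.12}, and \eqref{3.13} yields \eqref{3.10}.

\emph{Step 3: the set $F$.} Sum \eqref{3.10} over $j$, and use $\cM_j\ge0$ and
$\cM_0\le\int_J|u_0|$. The total length of all stopping intervals is at most
$2(c_0\lambda)^{-1}\int_J|u_0|$. Choose $\lambda$ so that this is at most
$\varepsilon_1|J|$.

The intervals of $\cG_0$ and those of type (a) are pairwise disjoint and bad. So those
inside $J$ have total length at most $\varepsilon_1|J|/\vartheta$. The only members of
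$\bigcup_j\cG_j$ outside $J$ are the unit intervals of $\R\setminus J$, and their
functions $b_G$ contribute at most $CK^2n$ to an integral over $J$. Let
$\rho:=\lim_j\rho_j=2\sum_i\sum_{G\in\cG_i}b_G$. Since $\int_\R b_G=4(1+2K)|G|$,
$$\frac1{|J|}\int_J\rho\le8(1+2K)\Big(1+\frac1\vartheta\Big)\varepsilon_1+CK^2n2^{-n}.$$
Fix $n$ and $\varepsilon_1\le1/2$ so that the right-hand side is at most $1/16$. Then
$\{x\in E:\rho(x)\le1/4\}$ has measure at least $|J|/4$. Let $F$ be a compact subset of
it with positive measure.

Let $x\in F$, $I\in\cD_j$ and $|c_I-x|\le4R2^{-j}$. By \eqref{3.9},
$$\rho_j(c_I)\le\rho_{j+1}(c_I)\le(1+\varepsilon)/4<1/2.$$
Thus $w_j(c_I)\ge1/2$, and by \eqref{3.8} the interval $I$ is good and is not a stopping
interval. This forces $H_I\le\lambda$. Together with \eqref{3.6} and $R\ge L$, it proves
\eqref{3.5} with $B:=\max\{1,C_0\}\lambda$.
\end{proof}

\begin{lemma}\label{l3.3}
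Let $u_j$ be as in \eqref{3.3}, and let \eqref{3.5} hold for a compact set $F$. Then the
series \eqref{1.1} converges to a finite sum almost everywhere on $F$.
\end{lemma}

\begin{proof}
Let $\mathcal T:=\{(i,k):i\ge0,\ \dist(2^{-i}k,F)\le2L2^{-i}\}$ and
$$g_j(y):=\sum_{(i,k)\in\mathcal T,\ i<j}a_{i,k}\psi(2^iy-k).$$
The $g_j$ vanish outside a fixed bounded set. We claim that $\|g_j\|_\infty\le CB$.

Fix $y$ outside a null set, and let $d:=\dist(y,F)$. If $\psi(2^iy-k)\ne0$, then
$|y-2^{-i}k|\le L2^{-i}$. So all nonzero terms of level $i$ at $y$ are indexed by
$\mathcal T$ when $2^id\le L$, and none is when $2^id>3L$. At most two levels lie in
between. By \eqref{3.5}, any single level contributes at most $CB$ to $g_j(y)$. It remains
to consider the levels $i<j$ with $2^id\le L$. If there are any, let $i_0$ be the largest.
Apart from the level $i_0$, they contribute $u_{i_0}(y)-u_0(y)$, which is at most $2B$ in
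absolute value by \eqref{3.5}. This proves the claim.

The differences $g_{j+1}-g_j\in V_{j+1}\ominus V_j$ are mutually orthogonal, and the $g_j$
are bounded in $L^2(\R)$. Hence $g_j\to g$ in $L^2(\R)$ and $g_j=P_jg$. It follows that
$g_j\to g$ almost everywhere. On $F$ we have $g_j=u_j-u_0=f_j$, so $f_j$ has a finite
limit almost everywhere on $F$.

By \eqref{2.1}, $\sum_{\mathcal T}2^{-i}a_{i,k}^2<\infty$. Thus
$\sum_{\mathcal T}a_{i,k}^2\psi(2^iy-k)^2<\infty$ almost everywhere. Since at most $L+1$
terms of each level are nonzero at a given point, $\sup_k|f_{j,k}-f_j|\to0$ almost
everywhere on $F$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3.1}]
Suppose that the proposition is false. Then there are $M>0$ and a set $E_0$ of positive
measure on which all partial sums are at least $-M$ and the series does not converge to a
finite sum. Let $n$ and $\varepsilon_1$ be as in Lemma \ref{l3.2}. By the density theorem,
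there are $j_0\ge0$ and $J_0\in\cD_{j_0}$ with $|J_0\setminus E_0|\le\varepsilon_1|J_0|$.

Dilate by $2^{j_0+n}$ and translate by an integer, so that $J_0$ becomes $J=[0,2^n)$. Let
$E$ be the image of $E_0\cap J_0$, and let $u_j$ be the function $M+f_{j_0+n+j}$ in the new
variable. After relabelling the coefficients, which preserves their order, \eqref{3.3} and
\eqref{3.4} hold. By Lemmas \ref{l3.2} and \ref{l3.3}, the series converges to a finite sum
on a subset of $E_0$ of positive measure. This is a contradiction.
\end{proof}

We turn to the construction of series with infinite sums. On each level the coefficients
form a geometric progression which is restarted at the integers.

\begin{proposition}\label{p3.2}
\begin{enumerate}
\item[\rm(i)] If some $Z_A$ does not change sign, then there is a series \eqref{1.1} with
$f_j\to+\infty$ almost everywhere.
\item[\rm(ii)] If $\psi_+$ does not change sign, then there is a series \eqref{1.1} which
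converges to $+\infty$ almost everywhere.
\end{enumerate}
\end{proposition}

\begin{proof}
Replacing $\psi$ by $-\psi$ if necessary, we assume that $Z_A\ge0$ in (i) and $\psi_+\ge0$
in (ii), almost everywhere. By (A3) and the identity $Z_A(x+1)=AZ_A(x)$, the function in
question has positive integral over $[0,1)$.

Given numbers $A_j>0$, put $B_j:=\max\{1,A_j^{-2^j}\}$ and
$$a_{j,k}:=B_jA_j^{\,i}\qquad\text{if }k\equiv i\ (\mathrm{mod}\ 2^j),\quad0\le i<2^j .$$
All these coefficients are at least $1$, and the series is $1$-periodic. Fix $x\in(0,1)$,
let $j$ be so large that $2^jx\ge L$, and write $2^jx=i+t_j$ with $i\in\Z$ and
$t_j\in[0,1)$. The terms of level $j$ at $x$ which may be nonzero are, in the natural order,
\begin{equation}\label{3.14}
B_jA_j^{\,i-r}\psi(t_j+r),\qquad r=L-1,\,L-2,\,\ldots,\,0 .
\end{equation}
We shall use that $\{t_j\}$ is the orbit of $x$ under the doubling map, which preserves
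Lebesgue measure and is ergodic.

(i) Take $A_j:=A$. For almost every $x$ and all large $j$, \eqref{3.14} gives
$$f_{j+1}(x)-f_j(x)=B_jA^iZ_A(t_j)\ge Z_A(t_j).$$
By the ergodic theorem, $\sum_jZ_A(t_j)=\infty$ almost everywhere.

(ii) Choose $A_j\in(0,1)$ so small that
$$Y_j:=\{t\in[0,1):0<\psi_+(t)<2LA_j\|\psi\|_\infty\}$$
has measure at most $2^{-j}$. By the Borel--Cantelli lemma, for almost every $x$ we have
$t_j\notin Y_j$ for all large $j$. Take such a $j$. If $\psi_+(t_j)=0$, all the terms
\eqref{3.14} vanish. Otherwise the first nonzero term is $a\psi_+(t_j)$ for some $a\ge1$.
The absolute values of the later terms add up to at most
$aLA_j\|\psi\|_\infty\le a\psi_+(t_j)/2$. In both situations,
$$\inf_kf_{j,k}(x)\ge f_j(x),\qquad f_{j+1}(x)\ge f_j(x)+\psi_+(t_j)/2.$$
Since $\sum_j\psi_+(t_j)=\infty$ almost everywhere, the series converges to $+\infty$ almost
everywhere.
\end{proof}

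\begin{proof}[Proofs of Theorems \ref{t1.1} and \ref{t1.2}]
Both parts (i) are contained in Proposition \ref{p3.1}, and Theorem \ref{t1.1}(ii) is
Proposition \ref{p3.2}(ii). Theorem \ref{t1.2}(ii) follows from Proposition \ref{p3.2} if
$\psi_+$ or some $Z_A$ does not change sign. For the remaining case, let
$\psi^*(x):=\psi(L-x)$. Then
\begin{equation}\label{3.15}
(\psi^*)_+(t)=\psi_-(1-t)\qquad(0<t<1).
\end{equation}
If $\psi_-$ does not change sign, apply Proposition \ref{p3.2}(ii) to $\psi^*$. The
substitution $x\mapsto-x$ turns the resulting series into a series in $\psi$, and it carries
dyadic partial sums to dyadic partial sums.
\end{proof}

\section{Proof of Theorem \ref{t1.3}}\label{s4}

We now use the notation of Subsection \ref{s2.2}. Theorem \ref{t1.3} will be deduced from
the following information on signs.

\begin{proposition}\label{p4.1}
\begin{enumerate}
\item[\rm(i)] If $N\in\{2,3\}$ or $N$ is sufficiently large, then $\varphi>0$ on $(0,1]$.
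\item[\rm(ii)] If $N\ge4$ and $A=100/9$, then $Z_A$ has no zeros.
\item[\rm(iii)] For every $N\ge2$, the function $\varphi$ changes sign on $[L-1,L]$.
\end{enumerate}
\end{proposition}

We establish (i) and (ii) in three lemmas.

\begin{lemma}\label{l4.1}
If $N\in\{2,3\}$, then $\varphi>0$ on $(0,1]$.
\end{lemma}

\begin{proof}
Let $p(z):=\sum_kp_kz^k$, with $p_k:=0$ for $k>L$. Let $q$ be the larger of the two sums of
the absolute values of the even-indexed and of the odd-indexed coefficients of $p(z)/(1+z)$.
Define
$$F(z)=\sum_{k\ge0}F_kz^k:=\prod_{i\ge0}\frac{p(z^{2^i})}{p_0},$$
and put $F_k:=0$ for $k<0$. Then $F_0=1$ and $p_0F(z)=p(z)F(z^2)$. From the filter
coefficients (see \cite[Table 6.1]{da}, where they are divided by $\sqrt2$) one computes the
following rounded values:
$$\begin{array}{c|rrrrrr}
N&p_0&p_1&p_2&p_3&p_4&p_5\\\hline
2&0.68301&1.18301&0.31699&-0.18301&0&0\\
3&0.47047&1.14112&0.65037&-0.19093&-0.12083&0.04982
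\end{array}$$
$$\begin{array}{c|cccccc}
N&F_1&F_2&F_3&F_4&F_5&q\\\hline
2&1.732&2.196&2.732&3.000&3.340&0.8660\\
3&2.425&3.808&5.477&6.904&8.358&0.8413
\end{array}$$

Let $c^j_k:=p_0^jF_k$ and $\Delta^j_k:=c^j_k-c^j_{k-1}$, and put
$$\delta_j:=\max_{k<6\cdot2^j}|\Delta^j_k|,\qquad
\mu_j:=\min\{c^j_k:3\cdot2^j-2\le k<6\cdot2^j\}.$$
The generating functions satisfy $c^{j+1}(z)=p(z)c^j(z^2)$ and
$\Delta^{j+1}(z)=\frac{p(z)}{1+z}\Delta^j(z^2)$. The second identity gives
$\delta_j\le q^j\delta_0$. Since $\sum_kp_{2k}=\sum_kp_{2k+1}=1$, the first one reads
\begin{align*}
c^{j+1}_{2k}&=p_0c^j_k+(1-p_0)c^j_{k-1}-p_4\Delta^j_{k-1},\\
c^{j+1}_{2k+1}&=c^j_k-(p_3+p_5)\Delta^j_k-p_5\Delta^j_{k-1}.
\end{align*}
Here $0<p_0<1$, $|p_4|\le|p_3|$ and $|p_3+p_5|+|p_5|=|p_3|$. Hence
$\mu_{j+1}\ge\mu_j-|p_3|\delta_j$, and
$$\mu_j\ge\mu_0-\frac{|p_3|\delta_0}{1-q}\ge\frac14\qquad(j\ge0).$$
Indeed, for $N=2$ we have $\mu_0>1.73$ and $\delta_0=1$, and the subtracted term is less than
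$1.39$. For $N=3$ we have $\mu_0>2.42$ and $\delta_0<1.67$, and that term is less than $2.02$.

Write $\prod_{i<j}p(z^{2^i})=\sum_kp^{(j)}_kz^k$. The signed measure with masses
$2^{-j}p^{(j)}_k$ at the points $2^{-j}k$ has Fourier transform
$\prod_{i=1}^jm(e^{-\sqrt{-1}\,\xi/2^i})$. These products converge boundedly to
$\widehat\varphi$, so the measures converge to $\varphi$ as distributions. For $k<2^j$ we have
$p^{(j)}_k=p_0^jF_k$. So, if $j\ge i\ge3$ and $3\cdot2^{j-i}\le k<6\cdot2^{j-i}$, then
$$p^{(j)}_k=p_0^ic^{j-i}_k\ge p_0^i/4.$$
It follows that $\varphi\ge p_0^i/4$ on $[3\cdot2^{-i},6\cdot2^{-i}]$ for all $i\ge3$. Thus
$\varphi>0$ on $(0,3/4]$, and \eqref{2.5} extends this to $(0,1]$.
\end{proof}

\begin{lemma}\label{l4.2}
If $N$ is sufficiently large, then $\varphi>0$ on $(0,1]$.
\end{lemma}

\begin{proof}
We use the saddle point method. All constants in this proof are independent of $N$. By
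\eqref{2.5}, the formula $\Phi(x):=p_0^{-j}\varphi(2^{-j}x)$, $x\le2^j$, defines a continuous
function on $\R$. It vanishes on $(-\infty,0]$, equals $\varphi$ on $[0,1]$, satisfies
$\Phi(2x)=\Phi(x)/p_0$, and has at most polynomial growth. So it suffices to show that $\Phi>0$
on some interval $[x_0,2x_0]$.

For $\operatorname{Re}w>0$, the Laplace transform of $\Phi$ is
$$\Lambda(w)=\lim_{j\to\infty}\Big(\frac2{p_0}\Big)^j\cL(2^jw)
=\cL(w)\prod_{i\ge0}\frac{m(e^{-2^iw})}{m(0)} .$$
It has no zeros, is positive on $(0,\infty)$, and satisfies $\Lambda(2w)=m(0)\Lambda(w)$. For
$w=s+\sqrt{-1}\,t$,
\begin{equation}\label{4.1}
\frac{|\Lambda(w)|}{\Lambda(s)}=\prod_{i\in\Z}\frac{|m(e^{-2^iw})|}{m(e^{-2^is})},
\end{equation}
and every factor is at most $1$ by Lemma \ref{l2.2}(iii).

Let $1\le s\le2$ and $\gamma:=\log_2\sqrt3<4/5$. For $|t|>2$, choose $J\ge1$ with
$1<2^{-J}|t|\le2$. Apply Lemma \ref{l2.2}(ii) and the bound $Q(r)\ge1$ to the first $J$ factors
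of $\Pi(w)/\Pi(s)$, and Lemma \ref{l2.2}(i) to the others. This gives
$|\Pi(w)|/\Pi(s)\le(C|t|^\gamma)^N$. By \eqref{4.1} and \eqref{2.3},
$$\frac{|\Lambda(w)|}{\Lambda(s)}\le\frac{|\cL(w)|}{\cL(s)}\le(C|t|^{\gamma-1})^N.$$
Hence, for some $T>2$ and $c_1>0$,
\begin{equation}\label{4.2}
\frac{|\Lambda(w)|}{\Lambda(s)}\le
\begin{cases}|t|^{-N/10},&|t|\ge T,\\ e^{-c_1Nt^2},&|t|\le T.\end{cases}
\end{equation}
For the second line, keep only one fixed factor of \eqref{4.1} with $2^iT\le\pi$, and use Lemma
\ref{l2.2}(iii).

Let $h:=N^{-1}\log\Lambda$, with the branch which is real on $(0,\infty)$. For $s>0$,
$$\Big(\frac{1-e^{-s}}s\Big)^N\le\cL(s)\le\|\varphi\|_1\le\sqrt L.$$
Also $|\log(m(r)/m(0))|\le L|\log(1-r)|$ for $0\le r<1$, because $m$ has no zeros in the open
unit disc. Thus $|h|\le C$ on $[1/4,4]$. Since $\operatorname{Re}h(w)\le h(\operatorname{Re}w)$
by \eqref{4.1}, the Borel--Carath\'eodory inequality gives $|h''|+|h'''|\le C$ within distance
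$1/2$ of $[1,2]$. By \eqref{4.2}, $h''\ge2c_1$ on $[1,2]$.

For $s\in[1,2]$, put $x(s):=-Nh'(s)$. For $N>10$, Fourier inversion yields
$$\frac{2\pi e^{-sx(s)}\Phi(x(s))}{\Lambda(s)}
=\int_\R\exp\big\{N[h(s+\sqrt{-1}\,t)-h(s)-\sqrt{-1}\,th'(s)]\big\}\,dt .$$
On $|t|\le N^{-2/5}$, the integrand equals $e^{-Nh''(s)t^2/2}(1+O(N^{-1/5}))$. By \eqref{4.2}, the
rest of the integral is $O(e^{-c_1N^{1/5}}+T^{1-N/10})$. So the integral equals
$(2\pi/(Nh''(s)))^{1/2}(1+o(1))$ as $N\to\infty$, uniformly in $s$. For large $N$, therefore,
$\Phi(x(s))>0$ for all $s\in[1,2]$; in particular $x(s)>0$. The scaling relation for $\Lambda$
gives $x(1)=2x(2)$. Hence $\Phi>0$ on $[x(2),2x(2)]$.
\end{proof}

\begin{lemma}\label{l4.3}
Let $N\ge4$, $A:=100/9$ and $s:=\log A$. Then the $1$-periodic continuous function
$e^{-sx}Z_A(x)$ has no zeros.
\end{lemma}

\begin{proof}
We show that its constant Fourier coefficient dominates the others. Let $z:=3/10=e^{-s/2}$ and
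$w_n:=s+2\pi in$. The $n$th Fourier coefficient is $d_n:=\int\psi(x)e^{-w_nx}\,dx$. With
$G(\zeta):=(-\zeta)^Lm(-1/\zeta)$, the two-scale relations give
$$d_n=\frac{G((-1)^nz)}{m((-1)^nz)}\,\cL(w_n).$$

\emph{Step 1: the first factor.} For $\zeta\ne0$ we have $m(\zeta)m(1/\zeta)=(1-y)^NP(y)$, where
$y=(2-\zeta-1/\zeta)/4$. Let $v:=49/120$ and $X_N:=(-v)^NP_N(1+v)$. Then $m(-z)m(-1/z)=X_N\ne0$
and, by \eqref{2.2}, $m(z)m(1/z)=1-X_N$. Thus $d_0\ne0$ and
$$\frac{|d_n|}{|d_0|}=\begin{cases}\alpha_n,&n\text{ even},\\
\beta_N\alpha_n,&n\text{ odd},\end{cases}\qquad\text{where}\quad
\alpha_n:=\frac{|\cL(w_n)|}{\cL(s)},\quad\beta_N:=\Big|1-\frac1{X_N}\Big| .$$
Direct evaluation gives $2.2<X_4<2.3$ and $|X_5|>4.6$. Comparing coefficients, we find
$P_{N+1}(x)\ge2xP_N(x)$ for $x\ge0$. Since $2v(1+v)>1$, the numbers $|X_N|$ increase. Therefore
\begin{equation}\label{4.3}
\beta_4<0.57,\qquad\beta_N<1.22\quad(N\ge5).
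\end{equation}

\emph{Step 2: the second factor.} We have $\alpha_{-n}=\alpha_n$ and, by \eqref{2.3},
$$\alpha_n=\Big(\frac s{|w_n|}\Big)^N\prod_{j\ge1}\frac{|Q(r_je^{-2\pi in/2^j})|}{Q(r_j)},
\qquad r_j:=e^{-s/2^j}.$$
Here $s=2.40794\ldots$, $r_1=0.3$, $r_2=0.54772\ldots$ and $r_3=0.74008\ldots$. By Lemma
\ref{l2.2}(i), the $j$th factor is at most $\exp(\kappa r_j\sin^2(\pi n/2^j))$.

For $n=1$ we have $s/|w_1|<0.358$ and
$$\sum_{j\ge1}r_j\sin^2\frac\pi{2^j}\le r_1+\frac{r_2}2+r_3\sin^2\frac\pi8+\frac{\pi^2}{192}<0.734 .$$
Since $0.358\,e^{0.734}<0.75$, we get
\begin{equation}\label{4.4}
\alpha_1\le0.36\,(0.75)^\kappa .
\end{equation}

For $n\ge2$, choose $J$ with $t:=2\pi n2^{-J}\in(3/2,3]$; then $J\ge3$. As before, let
$\gamma:=\log_2\sqrt3$. We split the product into three parts.
\begin{itemize}
\item The factors $j=1,2$ contribute at most $e^{\kappa\varepsilon_n}$, where
$\varepsilon_n:=r_1\sin^2(\pi n/2)+r_2\sin^2(\pi n/4)$. We have $\varepsilon_n<0.574$, and
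$\varepsilon_n=0$ if $4\mid n$.
\item By Lemma \ref{l2.2}(ii) and $Q(r_j)\ge1$, the factors $3\le j\le J$ contribute at most
$$(2\cdot3^{(J-3)/2})^\kappa=\big(2\cdot3^{-3/2}(2\pi n/t)^\gamma\big)^\kappa.$$
\item The factors $j>J$ contribute at most $e^{\kappa t^2/12}$.
\end{itemize}
Using $|w_n|\ge2\pi n$, we obtain
$$\alpha_n\le\frac s{2\pi n}\Big[\frac s{2\pi}\cdot2\cdot3^{-3/2}(2\pi)^\gamma\cdot
t^{-\gamma}e^{t^2/12}\cdot e^{\varepsilon_n}n^{\gamma-1}\Big]^\kappa .$$
Now $s/(2\pi)<0.384$ and $\frac s{2\pi}\cdot2\cdot3^{-3/2}(2\pi)^\gamma<0.633$. The function
$t^{-\gamma}e^{t^2/12}$ is log-convex, and its values at $3/2$ and $3$ are less than $0.887$. Also
$0.633\cdot0.887<0.562$, $0.562\,e^{0.574}<1$ and $1-\gamma>1/5$. Hence, for $n\ge2$,
\begin{equation}\label{4.5}
\alpha_n\le0.384\,n^{-1-\kappa/5},\qquad\text{and}\qquad
\alpha_n\le0.384\,(0.57)^\kappa n^{-1-\kappa/5}\ \text{ if }4\mid n .
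\end{equation}

\emph{Step 3: summation.} The Riemann zeta function satisfies $\zeta(8/5)<2.29$ and
$\zeta(9/5)<1.89$. Consider the sums of $n^{-e}$ over odd $n\ge3$, over $n\equiv2\pmod4$ and over
$4\mid n$. They are less than $0.54$, $0.51$ and $0.25$ for the exponent $e=8/5$, and less than
$0.35$, $0.39$ and $0.16$ for the exponent $e=9/5$. By \eqref{4.3}, \eqref{4.4} and \eqref{4.5},
the sum $\sum_{n\ge1}|d_n|/|d_0|$ is at most
$$0.57\cdot0.36\,(0.75)^3+0.384\,[\,0.57\cdot0.54+0.51+(0.57)^3\cdot0.25\,]<0.42$$
when $N=4$, and at most
$$1.22\cdot0.36\,(0.75)^4+0.384\,[\,1.22\cdot0.35+0.39+(0.57)^4\cdot0.16\,]<0.46$$
when $N\ge5$. Thus $\sum_{n\ne0}|d_n|<|d_0|$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p4.1}]
Parts (i) and (ii) are Lemmas \ref{l4.1}, \ref{l4.2} and \ref{l4.3}. For (iii), note that
$\varphi$ does not vanish identically on $[L-1,L]$, since its support is $[0,L]$.

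If $N\in\{2,3\}$, the orthogonality of the translates of $\varphi$ gives
$$\int_0^1\varphi(x)\varphi(x+L-1)\,dx=0,$$
and (iii) follows from (i).

Let $N\ge4$ and $A=100/9$. By Lemma \ref{l4.3}, $Z_A$ has constant sign and $|Z_A(x)|$ is
comparable to $A^x$. For $j\ge0$, the function $\varphi(L+2^{-j}x)$ lies in $V_{-j}\subset V_0$ and
is supported in $[-2^jL,0]$. It is orthogonal to every translate of $\psi$, so
\begin{equation}\label{4.6}
\int_{-2^j}^0\varphi(L+2^{-j}x)Z_A(x)\,dx=-\int_{-\infty}^{-2^j}\varphi(L+2^{-j}x)Z_A(x)\,dx .
\end{equation}
Suppose that $\varphi$ does not change sign on $[L-1,L]$. Then the integrand on the left does not
change sign. By \eqref{2.5}, it equals $p_L^j\varphi(L+x)Z_A(x)$ on $[-1,0]$. So the left-hand side
of \eqref{4.6} has absolute value at least $c|p_L|^j$, while the right-hand side has absolute value
at most $CA^{-2^j}$, with $c$ and $C$ independent of $j$. This is impossible for large $j$.
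\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.3}]
By \eqref{2.4} and Proposition \ref{p4.1}(iii), $\psi$ changes sign on $[L-1,L]$. Since
$\psi_+(t)=\psi(t+L-1)$ whenever the latter is nonzero, $\psi_+$ changes sign. Theorem
\ref{t1.1}(i) gives (i).

If $N\in\{2,3\}$ or $N$ is large, then \eqref{2.4} and Proposition \ref{p4.1}(i) show that
$\psi_-=(p_L/p_0)\varphi$ on $(0,1)$, and that this function does not change sign. By \eqref{3.15}
and Theorem \ref{t1.1}(ii), applied to $\psi_N^*$, we obtain (iii).

Finally, (ii) follows from Theorem \ref{t1.2}(ii). For $N\in\{2,3\}$ the function $\psi_-$ does not
change sign, and for $N\ge4$ the function $Z_{100/9}$ does not change sign, by Proposition
\ref{p4.1}(ii).
\end{proof}

\end{document}
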